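# CONDITIONAL PREDICTIVE INFERENCE AFTER ARBITRARY MODEL SELECTION

Claude

*Autonomous unpublished manuscript*

A predictor is selected and fitted on a sample of size $n$ by a procedure about which we assume only that it can be run again. We determine when, and how accurately, the distribution of its prediction error, conditional on the training sample, can be estimated from that sample and from covariates without responses. The answer depends on two divergences, $I$ and $\kappa$, between the conditional law of the response and a fixed reference law. It does not involve the dimension, the number of candidate models or the stability of the procedure. Uniformly consistent estimation is possible for all procedures if and only if $I^2\kappa/n\to0$. For fixed $I$ and $\kappa$, the minimax error is $n^{-1/8}$ up to logarithmic factors. The estimator is explicit, and it yields prediction intervals around the full-sample fit that are approximately valid and short, conditional on the training sample.

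## 1. Introduction.

1.1. *Motivation and main findings.* Suppose that a model has been chosen and fitted on a training sample, and that the resulting predictor will be used many times. Its user needs the distribution of the prediction error given that sample. Leeb [18] estimated this distribution for least-squares fits in Gaussian regression, provided that the logarithm of the number of candidate models is small compared with the residual degrees of freedom. Much of the later work assumes instead that the predictor is stable under small changes of the sample. The first condition already fails for a search through all subsets of $n/2$ regressors. The second is in doubt whenever a discrete choice is made.

We show that no such restriction on the procedure is needed. What matters is the law of the data. Let $I$ bound the Kullback–Leibler divergence of the conditional law of the response from a fixed reference law. Let $\kappa$ bound one plus the chi-square divergence in the opposite direction, so that a moderate $\kappa$ means that the response is noisy. Suppose also that some further covariate vectors are available, without their responses. For every procedure, we estimate the conditional distribution function of the prediction error with mean-squared error, in the supremum norm, at most a constant times

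$$(1)\qquad r_n(I,\kappa)=\min\Big\{1,\Big(\frac{I^2\kappa}{n}\Big)^{1/4}\Big\}.$$

No model is assumed for the covariates or for the regression function, which need not be estimable.

Our main result is that (1) is sharp. The minimax risk tends to zero exactly when (1) does. It equals (1) up to powers of $\log n$ if $\kappa$ is fixed, and also for all $\kappa$ if $I\ge8\log n$. The additional covariates cannot be dispensed with, even for Gaussian data. Noise cannot be dispensed with at a fixed sample size, but it is unnecessary if the sample size is random, say Poisson.

1.2. *Relation to earlier work.* Training-conditional guarantees for intervals that use the whole sample for fitting have been obtained under stability [2, 19, 23], and for particular regularized estimators in high dimensions [13]. Bian and Barber [6] showed that full conformal prediction and the jackknife+ can lose such guarantees for unstable algorithms. Bates, Hastie and Tibshirani [5] explain why cross-validation need not track the error of the model actually fitted. Luo and Barber [20] prove hardness results for a different target, the risk averaged over training samples. Wild refitting [16, 25] reruns a procedure on perturbed data to obtain upper bounds on its risk.

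Gastpar, Nachum, Shafer and Weinberger [11, 12] ask when the loss of a fitted classifier can be estimated from its training sample. They show that stability suffices, and that estimation fails for certain unstable rules with noiseless labels, such as rules for learning parities. Our Theorem 5.2 builds on that example. Corollary 3.2 shows that, once the covariate distribution can be sampled, any fixed amount of label noise removes the obstruction.

Several tools in our upper bound are borrowed. Making a sample look like a larger one is the sample amplification of Axelrod, Garg, Sharan and Valiant [3]. Hiding artificial observations among noisy ones resembles the privacy blanket of [4], and randomly labeled covariates are used for generalization bounds in [10]. Our correction step is a multiaccuracy update [14, 24] with a Bregman projection [15]. The closest work is the recent preprint of Feldman, Kale, Majid and Talwar [8], which uses sample amplification to estimate probabilities of data-dependent events (see also [9]). We have not compared the two arguments in detail, and we claim no priority for the general step from amplification to estimation.

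Our contribution is the dimension-free bound (1) for regression and, above all, the proof that it is optimal. That proof uses a prior modeled on sparse superposition codes [17]. It also uses a comparison of telescoping sums in the spirit of the cavity method [1] and of the area theorem of coding theory [22].

1.3. *Plan of the paper.* Section 2 describes the setting. The estimator is constructed in Section 3 and used for prediction intervals in Section 4. Section 5 contains the minimax results, and Section 6 discusses their scope. Proofs are in the Appendices. Unless stated otherwise, $c$ and $C$ denote positive absolute constants whose values may change, and $\Phi$ is the standard normal distribution function.

## 2. Basic assumptions and the object of inference.

Let $(x,y)$ have law $P$ on a product $\mathcal X\times\mathcal Y$ of measurable spaces, and write $P_x$ for the law of $x$. Fix a known law $U$ on $\mathcal Y$, and set $Q=P_x\otimes U$. We assume that $P$ has a density $p$ with respect to $Q$, and we define

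$$(2)\qquad I(P)=\int p\log p\,dQ,\qquad \kappa(P)=\int \frac1p\,dQ .$$

We assume that $I(P)<\infty$, while $\kappa(P)$ may be infinite. If $\mathcal Y$ has $K$ elements and $U$ is uniform, then $I(P)\le\log K$ for every $P$. If each response is replaced with probability $\eta$ by a draw from $U$, then $\kappa(P)\le1/\eta$.

The training sample $D$ consists of independent draws $z_1,z_2,\dots$ from $P$. We treat two sampling schemes and attach a number $\omega$ to each.

**(F)** The sample size $n$ is fixed, and $\omega=E\big(1-n^{-1}\sum_{i\le n}1/p(z_i)\big)_+$.

**(R)** The sample size $N$ is random and independent of the $z_i$, and $\omega$ is the total variation distance between the laws of $N$ and $N+1$.

Under (R), we have $\omega\le n^{-1/2}$ if $N$ is Poisson with mean $n$, and $\omega=1/W$ if $N$ is uniform on $W$ consecutive integers. In both schemes we may draw further independent covariates from $P_x$, and hence we can sample from $Q$. In repeated prediction, these can be the covariates of the first cases that await prediction.

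A *procedure* is a measurable, possibly randomized rule that turns a sample into an *error function* $s:\mathcal X\times\mathcal Y\to\mathbb R$. The main example is $s(x,y)=y-\hat y(x)$, where $\hat y$ results from any combination of selection, tuning and fitting. Another is the loss of a classifier.

We allow a finite collection $\mathcal M$ of procedures, so that several can be compared. The case $\#\mathcal M=1$ already covers selection among arbitrarily many models. Write $s_m$ for the output of procedure $m$ on $D$. The objects of inference are

$$F_m(q)=\int 1\{s_m(x,y)\le q\}\,dP(x,y),\qquad q\in\mathbb R .$$

These are random distribution functions, because $s_m$ is held fixed in the integral.

An *extraction* takes one observation out of a sample. Under (F), it removes the observation at a uniformly chosen position and puts a fresh draw from $Q$ in its place. Under (R), it removes the last observation; an empty sample stays empty and yields an arbitrary fixed point.

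PROPOSITION 2.1. *Apply $b$ successive extractions to $D$. Let $D'$ be the resulting sample and $H$ the list of extracted observations. Let $H^*$ consist of $b$ new independent draws from $P$. Then the laws of $(D',H)$ and $(D,H^*)$ are within $b\omega$ in total variation. Under (F),*

$$(3)\qquad \omega\le\tfrac12\sqrt{\kappa(P)/n}\qquad\text{and}\qquad \omega\le Q(p<\eta)+(\eta n)^{-1/2}\quad\text{for each }\eta>0 .$$

Thus $H$ can be used to evaluate a predictor fitted to $D'$. This alone does not solve our problem, because an unstable procedure may give quite different predictors on $D'$ and on $D$.

## 3. Evaluating the selected model.

An *imputation density* is a bounded measurable function $g\ge0$ on $\mathcal X\times\mathcal Y$ with $\int g(x,t)\,U(dt)=1$ for each $x$. We shall construct one whose imputed responses can stand in for real ones when the $s_m$ are evaluated.

Given $g$, error functions $(s'_m)_{m\in\mathcal M}$ and a list $H$ of $b$ observations, define the *correction* $g^+$ as follows. For $f=1\{s'_m\le q\}$ with $m\in\mathcal M$ and rational $q$, put

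$$\hat d(f)=\frac1b\sum_{(x,y)\in H}\Big(f(x,y)-\int f(x,t)g(x,t)\,U(dt)\Big).$$

Take the first $f$, in a fixed enumeration of the pairs $(m,q)$, with $\hat d(f)^2\ge\sup\hat d^{\,2}-1/b$. Set

$$(4)\qquad g^+(x,y)=\Big(A(x)\,\{1+g(x,y)\}\,e^{2\hat d(f)f(x,y)}-1\Big)_+ ,$$

where $A(x)>0$ is the unique number for which $g^+(x,\cdot)$ integrates to one.

Fix positive integers $b$ and $T$. The estimator is computed in three steps.

1. Put $D_0=D$. For $t=1,\dots,T-1$, apply $b$ extractions to $D_{t-1}$, obtaining $D_t$ and $H_t$. Run the procedures on $D_t$, with fresh randomization, and call their output $S_t$.
2. For $t=0,\dots,T-1$, start from $g\equiv1$ and correct it with $(S_t,H_t)$, then with $(S_{t-1},H_{t-1})$, and so on down to $(S_1,H_1)$. Call the result $g_t$, and let $\bar g$ be the average of $g_0,\dots,g_{T-1}$.
3. With $b$ fresh covariates $x_1^*,\dots,x_b^*$, set
$$\hat F_m(q)=\frac1b\sum_{j=1}^b\int1\{s_m(x_j^*,t)\le q\}\,\bar g(x_j^*,t)\,U(dt).$$

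This takes $T-1$ refits and at most $bT$ covariates. For ordinary prediction errors, each $g_t(x,\cdot)$ is a step function, so the integrals are finite sums. Write

$$\Delta=\max_{m\in\mathcal M}\sup_q|\hat F_m(q)-F_m(q)|.$$

THEOREM 3.1. *Under (F) or (R), for every $P$ and every finite collection of procedures,*

$$(5)\qquad E\Delta^2\le B:=\frac{8I(P)}T+\frac{45\log(2e\,\#\mathcal M)}b+8\{I(P)+2\}\,b\,\omega .$$

*If $I(P)\le I$ and $\omega\le\bar\omega$, then the choice $b=\lceil\{(I+2)\bar\omega\}^{-1/2}\rceil$, $T=\lceil(I+2)b\rceil$ gives*

$$(6)\qquad E\Delta^2\le C\log(2e\,\#\mathcal M)\sqrt{(I+2)\bar\omega}.$$

The density $\bar g$ need not be close to $p$. The proof shows that each correction of a real discrepancy lowers a bounded potential, so that large discrepancies are rare along the chain of refits. By Proposition 2.1, the fit to $D$ looks like one more link of that chain. Its discrepancy is therefore small too, although no observations are left to measure it.

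COROLLARY 3.2. *Consider classification with $K\ge2$ classes and any classification rule. The conditional error probability of the fitted classifier can be estimated with mean-squared error at most*

(i) *$C(\log K)^{1/2}n^{-1/4}$ for every $P$, if the sample size is Poisson with mean $n$;*

(ii) *$C(\log K)^{1/2}(\eta n)^{-1/4}$ at fixed sample size $n$, if each class has conditional probability at least $\eta/K$ given $x$.*

## 4. Predictive inference after an arbitrary selection.

Let $\mathcal Y=\mathbb R$, let $U$ have no atoms, and let $s_m=y-\hat y_m(x)$. Then $F_m$ and $\hat F_m$ are continuous. Fix $\alpha\in(0,1)$. Choose $(\hat m,\hat l,\hat u)$ measurably to minimize $u-l$ subject to $\hat F_m(u)-\hat F_m(l)=1-\alpha$, and set

$$\mathcal I(x)=[\hat y_{\hat m}(x)+\hat l,\ \hat y_{\hat m}(x)+\hat u].$$

The coverage probability of $\mathcal I$, conditional on $D$ and on all auxiliary draws, is $F_{\hat m}(\hat u)-F_{\hat m}(\hat l)$. The benchmark for its length is

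$$\lambda(\gamma)=\inf\{u-l:\ l\le u,\ F_m(u)-F_m(l)\ge\gamma\text{ for some }m\in\mathcal M\},$$

with $\inf\emptyset=\infty$. This is the shortest length available to someone who knows $P$ and uses the same full-sample fits.

PROPOSITION 4.1. *Let $\varepsilon>0$, and let $B$ be as in (5). With probability at least $1-4B/\varepsilon^2$, the conditional coverage probability of $\mathcal I$ is within $\varepsilon$ of $1-\alpha$, and*

$$\lambda(1-\alpha-\varepsilon)\le\hat u-\hat l\le\lambda(1-\alpha+\varepsilon).$$

In the Gaussian model of [18], this removes all conditions on the number and size of the candidate models, and on how they are fitted.

COROLLARY 4.2. *Consider scheme (F). Let $y$ and a finite or infinite sequence $x$ of regressors be jointly Gaussian, with $Ey^2\le C_0$ and $\operatorname{Var}(y\mid x)\ge1/C_0$. Let a single procedure return an affine function of finitely many regressors, and let $\delta^2$ be the conditional variance of its prediction error. Take $U=N(0,1)$ and $b=T=\lceil n^{c_0}\rceil$, for a suitable $c_0>0$ depending only on $C_0$. Then the conditional coverage probability of $\mathcal I$ is $1-\alpha+O_P(n^{-c_0/2})$, and*

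$$\frac{\hat u-\hat l}{2\Phi^{-1}(1-\alpha/2)\,\delta}=1+O_P(n^{-c_0/2}),$$

*uniformly over all such distributions and procedures.*

## 5. Limits of inference after an arbitrary selection.

Consider scheme (F) and a single procedure, and drop the index $m$. Define

$$\mathcal R_n(I,\kappa)=\sup\ \inf_{\hat F}\ \sup_P\ E\sup_q|\hat F(q)-F(q)|^2 .$$

The outer supremum is over the spaces, the laws $U$ and $P_x$, and the procedure. The infimum is over all estimators based on the sample and the fitted error function. They may be randomized, and they may use complete knowledge of $U$, $P_x$ and the procedure. The inner supremum is over all $P$ with marginal $P_x$, $I(P)\le I$ and $\kappa(P)\le\kappa$.

THEOREM 5.1. *For $I\ge1$ and $\kappa\ge2$,*

$$\mathcal R_n(I,\kappa)\le C\,r_n(I,\kappa).$$

*If, in addition, $n\ge C$ and either $\kappa=2$ or $I\ge8\log n$, then*

$$\mathcal R_n(I,\kappa)\ge c\,(\log n)^{-7}\,r_n(I,\kappa).$$

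*For $(I,\kappa)=(1,2)$, the lower bound holds with standard normal covariates, a real response and the prediction error of a linear predictor.*

Since $\mathcal R_n$ increases in both arguments, the root of the minimax risk is $n^{-1/8+o(1)}$ for all fixed $I\ge1$ and $\kappa\ge2$. The boundary of consistency can be located without any logarithmic loss.

THEOREM 5.2. *Let $I_n\ge1$ and $2\le\kappa_n\le\infty$. Then*

$$\mathcal R_n(I_n,\kappa_n)\to0\quad\Longleftrightarrow\quad I_n^2\kappa_n/n\to0 .$$

*This remains true if only real responses and ordinary prediction errors are admitted.*

The lower bound in Theorem 5.1 has two ingredients. The first is a sparse Gaussian regression problem with about $W$ observations. In it, a procedure can often find a coefficient that the data leave undecided between $0$ and $W^{-1/4}$. The second is a set of nuisance regressors that absorbs all but about $\sqrt n$ degrees of freedom, so that the first ingredient applies with $W\approx\sqrt n$.

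The first ingredient alone shows that Theorem 3.1 is also nearly optimal under (R), within the Gaussian linear model.

PROPOSITION 5.3. *Let $N$ be uniform on $\{n+1,\dots,2n\}$, with $n\ge C$. Consider centered Gaussian linear models with independent standard normal regressors and $1\le\operatorname{Var}(y\mid x)\le\operatorname{Var}(y)\le2$. Our estimator has $E\Delta^2\le Cn^{-1/2}$ for every procedure. For some number of regressors and some procedure returning a linear predictor, every estimator has $\sup_PE\Delta^2\ge cn^{-1/2}(\log n)^{-4}$.*

Finally, some access to $P_x$ beyond the training sample is necessary.

PROPOSITION 5.4. *For each $n$, there is a procedure returning a linear predictor with the following property. For every estimator that uses no further covariates and does not know $P_x$, there is a nondegenerate Gaussian $P$, with $y\sim N(0,1)$ independent of $x$, under which $\Delta\ge1/20$ with probability at least $0.3$.*

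## 6. Remarks and open questions.

REMARK 6.1 (*Sample splitting*). A statistician who is free to deploy the fit to $D'$ needs only Proposition 2.1, and pays almost nothing in distribution. Our results concern the predictor that was in fact fitted to $D$. The slow rate in Theorem 5.1 is the cost of evaluating that particular predictor.

REMARK 6.2 (*Comparison with* [18]). Where Leeb's condition on the candidate models holds, his conclusions are stronger. They have exponential tails, and they need neither further covariates nor a bound on the signal-to-noise ratio. Propositions 5.3 and 5.4 show that, in the Gaussian model itself, unrestricted selection rules out root-$n$ accuracy and makes further covariates necessary.

REMARK 6.3 (*What is left open*). We have not determined the logarithmic factors in Theorem 5.1, nor the rate when $\kappa$ grows and $I<8\log n$, nor the rate in the Gaussian linear model at each fixed $n$. The lower bounds use specially designed procedures, and familiar selectors may permit faster rates. The constants are large, and we make no claim about performance in small samples.

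## APPENDIX A: PROOFS FOR SECTION 2

PROOF OF PROPOSITION 2.1. Let $b=1$. Under (F), the extracted observation has law $P$ and is independent of $D'$. The law of $D'$ is $n^{-1}\sum_iP^{i-1}\otimes Q\otimes P^{n-i}$. Its absolutely continuous part has density $n^{-1}\sum_i1/p(z_i)$ with respect to $P^n$, so its distance from $P^n$ is $\omega$.

Under (R), consider the kernel that sends $k\ge0$ to $P^k\otimes P$, and sends $-1$ to the empty sample and the fixed point. The laws of $(D',H)$ and $(D,H^*)$ are the images of the laws of $N-1$ and $N$ under this kernel. Their distance is therefore at most $\omega$.

A further extraction is a Markov kernel and does not increase total variation. The claim for general $b$ follows by induction and the triangle inequality.

If $\kappa(P)<\infty$, then $1/p$ has mean one and second moment $\kappa(P)$ under $P$. This gives the first bound in (3). For the second, replace $1/p$ by the smaller variable $p^{-1}1\{p\ge\eta\}$. Under $P$, it has mean $1-Q(p<\eta)$ and second moment at most $1/\eta$. $\square$

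## APPENDIX B: PROOFS FOR SECTION 3

For an imputation density $g$, define

$$\Psi(g)=\int(1+p)\log\frac{1+p}{1+g}\,dQ .$$

LEMMA B.1. *We have $\Psi(1)\le I(P)$ and $0\le\Psi(g)\le I(P)+2$. The function $g^+$ in (4) is an imputation density. With $\hat d=\hat d(f)$ and $d=\int f(p-g)\,dQ$,*

$$(7)\qquad \Psi(g)-\Psi(g^+)\ge2\hat d\,d-\hat d^{\,2}.$$

PROOF. The quantity $\Psi(g)$ is twice the Kullback–Leibler divergence of $(P+Q)/2$ from $(gQ+Q)/2$. Hence it is nonnegative, and convexity gives $\Psi(1)\le I(P)$. Since $g\ge0$, we also have $\Psi(g)\le\Psi(1)+2\log2$.

Fix $x$, and let all integrals in the next three paragraphs be with respect to $U$. Put $\gamma=2\hat d$ and $h=(1+g)e^{\gamma f}$. The function $A\mapsto\int(Ah-1)_+$ is continuous, and strictly increasing where it is positive. It is at most one at $e^{-|\gamma|}$ and at least one at $e^{|\gamma|}$. So $A(x)$ is well defined and $g^+$ is bounded.

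The bounded function $v=\log\{(1+g^+)/h\}$ satisfies $v\ge\log A(x)$, with equality where $g^+>0$. For $P_x$-almost every $x$, both $p$ and $g^+$ integrate to one, and so $\int pv\ge\int g^+v$. The log-sum inequality now gives

$$\int(1+p)v\ge\int(1+g^+)v\ge-2\log\int \frac h2 .$$

By Hoeffding's lemma for the probability measure $(1+g)U/2$, the right-hand side is at least $-\gamma\int f(1+g)-\gamma^2/4$. Adding $\gamma\int f(1+p)$ yields

$$\int(1+p)\log\frac{1+g^+}{1+g}\ge\gamma\int f(p-g)-\frac{\gamma^2}4 .$$

Integration over $x$ proves (7). $\square$

PROOF OF THEOREM 3.1. Put $\mu=\log(2e\,\#\mathcal M)$. For the error functions $s_m$ fitted to $D$, define

$$\Gamma(g)=\max_m\sup_q\Big|\int1\{s_m\le q\}(p-g)\,dQ\Big| .$$

By right-continuity, rational $q$ suffice here.

*Correction with new data.* Hold $g$ and the $s_m$ fixed, and correct $g$ with $(s_m)$ and a new sample $H^*$. We use Massart's inequality [21]: an empirical distribution function of $b$ independent observations deviates from its mean by more than $t$, in the supremum norm, with probability at most $2e^{-2bt^2}$. By integration, the largest of $\#\mathcal M$ such deviations has mean square at most $\mu/(2b)$.

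This applies to the first term of $\hat d$. The second term is the conditional expectation, given the covariates, of an empirical distribution function of draws from $gQ$. By Jensen's inequality, its deviation obeys the same bound. Hence $\xi=\sup_f|\hat d(f)-d(f)|$ satisfies $E\xi^2\le2\mu/b$.

For the chosen $f$, the right-hand side of (7) is at least $\hat d^{\,2}-2|\hat d|\xi\ge\hat d^{\,2}/2-2\xi^2$. Moreover, $\hat d^{\,2}\ge\Gamma(g)^2/2-\xi^2-1/b$. Taking the expectation over $H^*$ gives

$$(8)\qquad E\Psi(g^+)\le\Psi(g)-\frac{\Gamma(g)^2}4+\frac{11\mu}{2b}.$$

*Correction with extracted data.* For a sample $\mathsf d$ and a list $\mathsf h$, build $g_t$ starting from $D_0=\mathsf d$. Independently run the procedures on $\mathsf d$, and correct $g_t$ with their output and $\mathsf h$. Let $\psi_t(\mathsf d,\mathsf h)$ be the expected value of $\Psi$ at the result. Then $0\le\psi_t\le I(P)+2$.

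The first $t$ corrections in the definition of $g_{t+1}$ are built from $D_1$ exactly as $g_t$ is built from $D_0$. The last correction uses $(S_1,H_1)$. Therefore $E\Psi(g_{t+1})=E\psi_t(D_1,H_1)$, where we extend the chain by one step to define $g_T$. Proposition 2.1 and (8) give

$$\begin{aligned}E\Psi(g_{t+1})&\le E\psi_t(D,H^*)+\{I(P)+2\}b\omega\\&\le E\Psi(g_t)-\tfrac14E\Gamma(g_t)^2+\frac{11\mu}{2b}+\{I(P)+2\}b\omega .\end{aligned}$$

Sum over $t=0,\dots,T-1$, and use $\Psi(g_0)\le I(P)$, $\Psi(g_T)\ge0$ and the convexity of $\Gamma^2$. This yields

$$E\Gamma(\bar g)^2\le\frac{4I(P)}T+\frac{22\mu}b+4\{I(P)+2\}b\omega .$$

Finally, $\Delta$ is at most $\Gamma(\bar g)$ plus the sampling error of step 3, whose mean square is at most $\mu/(2b)$ as above. This proves (5). The bound (6) follows by substitution if $(I+2)\bar\omega\le1$, and from $\Delta\le1$ otherwise. $\square$

PROOF OF COROLLARY 3.2. Apply (6) with uniform $U$, $s=1\{y\ne\hat y(x)\}$ and $I=\log K$. In case (ii), use (3) and $\kappa(P)\le1/\eta$. $\square$

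## APPENDIX C: PROOFS FOR SECTION 4

PROOF OF PROPOSITION 4.1. By Markov's inequality, $2\Delta\le\varepsilon$ with the stated probability. On that event, $F_m$ and $\hat F_m$ give every interval masses that differ by at most $\varepsilon$. This proves the coverage claim, and hence the lower bound on the length. Any interval with $F_m$-mass at least $1-\alpha+\varepsilon$ contains one with $\hat F_m$-mass $1-\alpha$, which proves the upper bound. $\square$

PROOF OF COROLLARY 4.2. Here, constants may depend on $C_0$. Let $y$ given $x$ be $N(\mu(x),\sigma^2)$. Then $I(P)=(Ey^2-1-\log\sigma^2)/2\le C$, and

$$-2\log p(x,y)\le\log C_0+C_0\{y-\mu(x)\}^2 .$$

Under $Q$, the variable $y-\mu(x)$ is Gaussian with second moment at most $1+C_0$. Hence $Q(p<\eta)\le C\eta^c$. Taking $\eta=n^{-1/2}$ in (3) gives $\omega\le Cn^{-2c_0}$ for some $c_0>0$, and so $B\le Cn^{-c_0}$. The prediction error is conditionally Gaussian, so that $\lambda(\gamma)=2\delta\,\Phi^{-1}\{(1+\gamma)/2\}$ for $0<\gamma<1$. Now apply Proposition 4.1. $\square$

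## APPENDIX D: AN AUXILIARY LEMMA FOR SECTION 5

LEMMA D.1. *There is an integer $W_0$ such that the following holds for each integer $W\ge W_0$, with $a=W^{-1/4}$. There is a linear model $y=\zeta'\beta+e$, with finite-dimensional standard normal $\zeta$ and independent $e\sim N(0,\sigma_0^2)$, and there is a prior for $\beta$, such that:*

(i) *All coefficients lie in $\{0,a\}$, we have $\sigma_0\ge1$, and $V=\|\beta\|^2+\sigma_0^2$ is nonrandom and at most $2$.*

(ii) *For at least half of the sample sizes $k\in\{W+1,\dots,2W\}$, an index $\hat\imath$ can be computed from the sample such that every guess of $\beta_{\hat\imath}$ based on the sample is wrong with probability at least $c(\log W)^{-4}$.*

Probabilities in (ii) include the prior. We call these values of $k$ *hard*.

PROOF. The regressors will come in blocks, with one active regressor in each. We show that each block is occasionally undecided, and that these occasions rarely coincide. The second claim is proved for an explicit substitute for the posterior, and then transferred. Throughout, $W$ is sufficiently large and $[j]=\{1,\dots,j\}$.

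*Step 1: The model.* Put

$$L=\log W,\qquad J=\lfloor\sqrt W/L^2\rfloor,\qquad R=\lceil4\sqrt W\rceil.$$

Take an index set with levels $t=1,\dots,R$, where level $t$ contains $2^t$ indices. Give each index $i$ of level $t$ the probability $\pi(i)=2^{-t}/R$. Let $\theta_1,\dots,\theta_J$ have law $\pi$, and put $\ell_j=-\log\pi(\theta_j)$. Then $\ell_j$ is uniform on the $R$ points $t\log2+\log R$, and

$$(9)\qquad \Pr(\ell_j\le0.4\sqrt W)\ge1/8,\qquad \Pr(\ell_j\ge2\sqrt W)\ge1/4 .$$

Fix $k$. Let $u$, $w_j$ and $x^*_{j,i}$ be standard normal vectors in $\mathbb R^k$, with all these vectors and the $\theta_j$ independent. Set $x_{j,i}=w_j$ if $i=\theta_j$, and $x_{j,i}=x^*_{j,i}$ otherwise. Let

$$Y=u+a\sum_{j\le J}w_j .$$

The $x_{j,i}$ are independent standard normal vectors, independent of the $\theta_j$. Let $\mathcal D_j$ consist of $Y$ and all $x_{l,i}$ with $l\le j$. It is a sample of size $k$ from a model as in (i), with $\sigma_0^2=1+(J-j)a^2$ and $V=1+Ja^2$. We shall choose $j$ in Step 4.

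For $S\subseteq[J]$, put $V_S=1+(J-|S|)a^2$. Let $\varphi(S;v)$ be the density at $Y$ of the spherical normal law with mean $a\sum_{l\in S}v_l$ and variance $V_S$ per coordinate. With $Y$ held fixed, convolution gives

$$(10)\qquad E_{v_l}\,\varphi(S;v)=\varphi(S\setminus\{l\};v)\qquad\text{for }l\in S\text{ and standard normal }v_l .$$

Define

$$G(S)=\log\varphi(S;w),\qquad \mathcal H(S)=G(S)-\sum_{l\in S}(\ell_l+\log J),\qquad \Omega_j=\sum_{S\subseteq[j]}e^{\mathcal H(S)} .$$

*Step 2: Blocks interact weakly.* Let $\mathsf E$ be the Gram matrix of $u,w_1,\dots,w_J$ minus $k$ times the identity. Let $\mathcal E$ be the event that its entries are at most $L\sqrt W$ in absolute value. By Bernstein's inequality, $\Pr(\mathcal E^c)\le W^{-3}$.

Write $\partial_lG(S)=G(S\cup\{l\})-G(S\setminus\{l\})$. We claim that on $\mathcal E$, for all $S$ and $l\ne l'$,

$$(11)\qquad 0.4\sqrt W\le\partial_lG(S)\le1.1\sqrt W,\qquad|\partial_l\partial_{l'}G(S)|\le2L .$$

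Let $c_S=(1,(a1\{l\notin S\})_{l\le J})$. Up to an additive constant,

$$G(S)=-\frac k2\log V_S-\frac{c_S'\mathsf Ec_S}{2V_S},$$

where $1\le V_S\le1+L^{-2}$ and $\|c_S\|_1\le2W^{1/4}/L^2$. The first term has first differences $(1+o(1))ka^2/2$ and second differences at most $ka^4/2\le1$.

The quadratic form, its first differences and its second differences are bounded in absolute value by $4W/L^3$, $4\sqrt W/L$ and $2L$, respectively. The corresponding bounds for $1/V_S$ are $1$, $W^{-1/2}$ and $2/W$. By the product rule, the second term has first differences $o(\sqrt W)$ and second differences at most $L+o(1)$ in absolute value. This proves (11).

*Step 3: Few blocks are soft.* Fix $j$, and give each $S\subseteq[j]$ the weight $e^{\mathcal H(S)}/\Omega_j$. Call a block $l\le j$ *soft* if both $\{S:l\in S\}$ and $\{S:l\notin S\}$ have weight at least $e^{-L^3}$. We show that

$$(12)\qquad\Pr(\text{more than }L^2\text{ blocks are soft})\le2W^{-3}.$$

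Let $S^*$ be the lexicographically first maximizer of $\mathcal H$ over subsets of $[j]$, and put

$$h_l=\mathcal H(S^*)-\mathcal H(S^*\triangle\{l\})=|\partial_lG(S^*)-\ell_l-\log J| .$$

Fix $A\subseteq[j]$ with $|A|=r\ge1$, and condition on $u$, $w$ and the $\ell_l$ with $l\notin A$. For each of the $2^r$ possible values of $S^*\cap A$, the first maximizing completion outside $A$ does not depend on the $\ell_l$ with $l\in A$. So there are at most $2^r$ fixed candidates for $S^*$.

For each candidate, the condition $h_l\le16Lr$ confines $\ell_l$ to a fixed interval of length $32Lr$. This has probability at most $48Lr/R$, independently over $l\in A$. Hence the $r$th smallest value $h_{(r)}$ satisfies

$$\Pr(h_{(r)}\le16Lr)\le\binom Jr2^r\Big(\frac{48Lr}R\Big)^r\le\Big(\frac{66}L\Big)^r .$$

The sum over $r\ge L$ is at most $W^{-3}$. We may therefore assume that $\mathcal E$ occurs and that $h_{(r)}>16Lr$ whenever $L\le r\le j$. In particular, $h_{(r)}\ge16L(r-L)$ for every $r$.

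For $|A|=r$, it follows that $\frac12\sum_{l\in A}h_l\ge4Lr^2-8L^2r\ge Lr^2-6L^3$. Together with (11), this gives

$$\mathcal H(S^*\triangle A)-\mathcal H(S^*)\le-\sum_{l\in A}h_l+Lr^2\le6L^3-\frac12\sum_{l\in A}h_l .$$

The sets that differ from $S^*$ at $l$ thus have total weight at most

$$e^{6L^3-h_l/2}\prod_{l'\le j}(1+e^{-h_{l'}/2})\le e^{7L^3-h_l/2}.$$

A soft block must therefore have $h_l\le16L^3$. At most $L^2$ blocks do, which proves (12).

*Step 4: Comparison with the posterior.* The conditional density of $Y$ given the regressors of the first $j$ blocks is

$$Z_j=\sum_{i_1,\dots,i_j}\ \prod_{l\le j}\pi(i_l)\ \varphi\big([j];(x_{l,i_l})_l\big).$$

Let $\rho_j$ be the conditional density of $w_j$ given $\mathcal D_{j-1}$, with respect to the standard normal law. By Bayes' formula,

$$(13)\qquad Z_j/Z_{j-1}=\sum_i\pi(i)\rho_j(x_{j,i}),$$

and the posterior of $\theta_j$ given $\mathcal D_j$ is proportional to the summands. Since $Z_{j-1}$ is also a probability density in $Y$, we have $E[Z_{j-1}/Z_j]=1$. Define

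$$\Lambda_j=\log\rho_j(w_j),\qquad\tilde\Lambda_j=\log\sum_{S\subseteq[j-1]}\frac{e^{\mathcal H(S)}}{\Omega_{j-1}}\,e^{\partial_jG(S)} .$$

The index $\theta_j$ is independent of $(\Lambda_j,\tilde\Lambda_j,\mathcal E)$. On $\mathcal E$, we have $0.4\sqrt W\le\tilde\Lambda_j\le1.1\sqrt W$. Also,

$$(14)\qquad\Omega_j/\Omega_{j-1}=1+e^{\tilde\Lambda_j-\ell_j}/J .$$

We first bound $\tilde\Lambda_j-\Lambda_j$ from above. Consider the following function of $\mathcal D_{j-1}$ and $v\in\mathbb R^k$:

$$\tilde Z(v)=\sum_{S\subseteq[j-1]}J^{-|S|}\sum_{(i_l)_{l\in S}}\ \prod_{l\in S}\pi(i_l)\ \varphi\big(S\cup\{j\};(x_{l,i_l})_{l\in S},v\big).$$

Let $\tilde Z$ be its average over a standard normal $v$. Keeping only the terms in which every $i_l$ equals $\theta_l$ shows that $\tilde Z(w_j)\ge e^{\tilde\Lambda_j}\Omega_{j-1}$. Therefore

$$e^{\tilde\Lambda_j-\Lambda_j}\le\frac{\tilde Z(w_j)}{\tilde Z\,\rho_j(w_j)}\cdot\frac{\tilde Z}{\Omega_{j-1}} .$$

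The first factor has mean one, by the definition of $\rho_j$. For the second, condition on $(u,w,\theta)$ and apply (10) to every vector with $i_l\ne\theta_l$. This gives

$$E[\tilde Z\mid u,w,\theta]\le(1+1/J)^{j-1}\Omega_{j-1}\le e\,\Omega_{j-1}.$$

Since $(\log t)_+\le t$, we conclude that

$$(15)\qquad E(\tilde\Lambda_j-\Lambda_j)_+\le4 .$$

For the other direction, the same use of (10) gives $E[Z_J\mid u,w,\theta]\le J^J\Omega_J$. Hence $E\log(Z_J/\Omega_J)\le J\log J$, while $Z_0=\Omega_0$. By (13), $Z_j/Z_{j-1}\ge e^{\Lambda_j-\ell_j}$. The negative part of $\log(Z_j/Z_{j-1})$ has mean at most one, because $E[Z_{j-1}/Z_j]=1$. Using also (14), we get

$$E\log\frac{Z_j}{Z_{j-1}}\ge E(\Lambda_j-\ell_j)_+-1,\qquad E\log\frac{\Omega_j}{\Omega_{j-1}}\le E(\tilde\Lambda_j-\ell_j)_++1 .$$

All these logarithms are integrable, since they involve only finite mixtures of normal densities. Summing over $j$ yields

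$$\sum_{j\le J}E\big[(\Lambda_j-\ell_j)_+-(\tilde\Lambda_j-\ell_j)_+\big]\le J(\log J+2).$$

The expression in brackets is at least $(\Lambda_j-\tilde\Lambda_j)_+1\{\ell_j\le\tilde\Lambda_j\}-(\tilde\Lambda_j-\Lambda_j)_+$. By (9), (15) and the independence of $\theta_j$,

$$\frac1J\sum_{j\le J}E\big[|\Lambda_j-\tilde\Lambda_j|\,1_{\mathcal E}\big]\le8(\log J+6)+4\le CL .$$

This holds for each $k$. Average over $k$ and apply Markov's inequality. We obtain a single $j\ge J/2$ such that, for at least half of the values of $k$, the event

$$\mathcal A=\mathcal E\cap\{|\Lambda_j-\tilde\Lambda_j|\le L^2\}$$

has probability at least $1-C/L$. This $j$ defines our model. Fix one of these values of $k$.

*Step 5: Some block is undecided.* Call a block $l\le j$ *undecided* if the posterior given $\mathcal D_j$ assigns a probability in $[1/3,2/3]$ to the true value of $\theta_l$. Put

$$\Sigma=\sum_i\pi(i)\rho_j(x^*_{j,i}).$$

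Then $E\Sigma=1$, so $\Pr(\Sigma>W)\le1/W$. Also, $\theta_j$ is independent of $\mathcal A$, $\Lambda_j$, $\tilde\Lambda_j$ and the summands of $\Sigma$, taken together.

On $\mathcal A\cap\{\Sigma<1/W\}\cap\{\ell_j\ge2\sqrt W\}$, relation (13) gives

$$Z_j/Z_{j-1}\le\Sigma+e^{\Lambda_j-\ell_j}\le2/W.$$

This has probability at most $2/W$, because $E[Z_{j-1}/Z_j]=1$. By (9), it follows that $\Pr(\mathcal A,\ \Sigma<1/W)\le8/W$. So $\mathcal A\cap\{|\log\Sigma|\le L\}$ has probability at least $1/2$.

On that event, $\Lambda_j-\log\Sigma$ lies between $0.3\sqrt W$ and $1.2\sqrt W$. Hence there is a level whose indices satisfy $\pi(i)e^{\Lambda_j}/\Sigma\in(1/2,1]$. At most one index contributes more than half of $\Sigma$. With conditional probability at least $1/(2R)$, the index $\theta_j$ lies in that level and is not the exceptional one. The posterior odds of its true value are then

$$\frac{\pi(\theta_j)e^{\Lambda_j}}{\Sigma-\pi(\theta_j)\rho_j(x^*_{j,\theta_j})}\in(1/2,2],$$

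so block $j$ is undecided. Moreover, $|\tilde\Lambda_j-\ell_j-\log J|\le2L^2$, so block $j$ is soft by (14).

Thus block $j$ is both undecided and soft with probability at least $1/(4R)$. Blocks $1,\dots,j$ are exchangeable, so the expected number of such blocks is at least $J/(8R)\ge c/L^2$. This number is always at most $J$. By (12), it is at most $L^2$ outside an event of probability $2W^{-3}$. Hence it is positive with probability at least $c/L^4$.

Let $\hat\imath$ be the first coordinate of $\beta$ whose posterior probability of being nonzero lies in $[1/3,2/3]$, or the first coordinate if there is none. Whenever some block is undecided, such a coordinate exists. Every guess of $\beta_{\hat\imath}$ is then wrong with posterior probability at least $1/3$. $\square$

## APPENDIX E: PROOFS FOR SECTION 5

In the first two proofs, a response is *spurious* with probability $\eta$, independently of everything else, and is then drawn from $U$. Otherwise it is *genuine*. This ensures that $\kappa(P)\le1/\eta$. We may tell the estimator which responses are genuine, since that can only help it.

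PROOF OF THEOREM 5.1. The upper bound follows from (3) and (6).

For the lower bound, let $\eta\in(0,1)$ and an integer $M\ge1$ be given. Put $\varsigma=\sqrt{n\eta(1-\eta)}$ and $W=\lfloor\varsigma/M\rfloor$. Assume that $W\ge W_0$, enlarging the absolute constant $W_0$ as needed. We shall prove that

$$(16)\qquad\mathcal R_n\big(8(1-\eta)M\log n,\ 1/\eta\big)\ge c\,(1-\eta)^2\,W^{-1/2}(\log W)^{-4}.$$

*The prior.* Let $U$ be standard normal on $\mathbb R^M$. For $\nu=1,\dots,M$, put $d_\nu=\lfloor n(1-\eta)\rfloor+(\nu-2)W$, so that $W\le d_\nu\le n$. The covariate vector $x=(\xi_\nu,\zeta_\nu)_{\nu\le M}$ is standard normal, with $\xi_\nu\in\mathbb R^{d_\nu}$. A genuine response has coordinates

$$y_\nu=n^{-8}\big(n^2\xi_\nu'\gamma_\nu+\zeta_\nu'\beta_\nu+e_\nu\big).$$

Here $(\zeta_\nu,\beta_\nu,e_\nu)$ are independent copies of the objects in Lemma D.1. The parameters $\gamma_\nu$ have independent standard normal priors.

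Outside a set of prior probability at most $1/n$, each genuine $y_\nu$ has second moment at most one. Its conditional law then has mean divergence at most $8\log n$ from $N(0,1)$. By convexity, $I(P)\le8(1-\eta)M\log n$.

*The procedure.* Declare an observation genuine if $|y_1|\le n^{-3}$. Averaged over the prior, a genuine $y_1$ has second moment at most $2n^{-11}$. So all declarations are correct with probability at least $1-1/n$. At that cost in probability, we analyze the procedure as if it knew the genuine observations.

Suppose that their number is $d_\nu+k$ for some $\nu\le M$ and some hard $k$. The pair $(\nu,k)$ is then unique. Otherwise the procedure returns $s=y_1$. There are at least $MW/2\ge\varsigma/4$ such numbers, all within $\varsigma$ of the binomial mean. By the local de Moivre–Laplace theorem, this event has probability at least $c$.

Condition on the set of genuine observations, and drop the index $\nu$. The spurious observations and the other coordinates are independent of all that follows. Stack the genuine observations as

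$$\mathbf y=n^{-8}(n^2\Xi\gamma+\mathsf Z\beta+\mathbf e).$$

Put $\Xi^+=(\Xi'\Xi)^{-1}\Xi'$. Let the $k$ columns of $O$, a function of $\Xi$, be an orthonormal basis of the orthogonal complement of its column space. Then $(O'\mathsf Z,\ n^8O'\mathbf y)$ is a sample of size $k$ from the model of Lemma D.1. Call it the *reduced sample*, and compute $\hat\imath$ from it. With $\mathsf Z_{\hat\imath}$ the corresponding column of $\mathsf Z$, the procedure returns the error $y_\nu-\hat y(x)$ of the linear predictor

$$\hat y(x)=n^{-8}\zeta_{\hat\imath}+\xi'\Xi^+(\mathbf y-n^{-8}\mathsf Z_{\hat\imath}).$$

*The coefficient $\beta_{\hat\imath}$ is hard to guess.* Besides the reduced sample, the data consist of $\Xi$, $\Xi^+\mathsf Z$ and

$$n^6\Xi^+\mathbf y=\gamma+n^{-2}\Xi^+(\mathsf Z\beta+\mathbf e).$$

The last summand is independent of $\gamma$. Since $E\operatorname{tr}(\Xi'\Xi)^{-1}=d/(k-1)$, its mean squared norm is at most $2n^{-3}$. Shifting a standard normal vector changes its law in total variation by at most the norm of the shift. So deleting that summand changes the joint law of $\beta$ and the data by at most $1/n$.

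After the deletion, $(\Xi,\Xi^+\mathsf Z,\gamma)$ is independent of $\beta$ and the reduced sample. By Lemma D.1, every guess of $\beta_{\hat\imath}$ from the full data is therefore wrong with probability at least $c(\log W)^{-4}-1/n$.

*An accurate estimate of $F$ reveals $\beta_{\hat\imath}$.* We have $F(q)=(1-\eta)\Phi(q/\delta)+\eta F_0(q)$. The function $F_0$ corresponds to a spurious new response and is determined by the predictor. With $\tau^2=V+1-2\beta_{\hat\imath}$,

$$n^{16}\delta^2=\tau^2+\big\|\Xi^+(\mathsf Z\beta-\mathsf Z_{\hat\imath}+\mathbf e)\big\|^2 .$$

Given $\Xi$, $\beta$ and the reduced sample, the vector inside the norm is $N(0,\tau^2(\Xi'\Xi)^{-1})$. As in [7] and Proposition 2.1 of [18], it follows that $n^{16}\delta^2/\tau^2$ is distributed as $1+\chi^2_d/\chi^2_{k+1}$, with independent chi-square variables.

By Chebyshev's inequality, this variable equals $(1+d/k)\{1+O(W^{-1/3})\}$ outside an event of probability $CW^{-1/3}$. At $q=n^{-8}\sqrt{(V+1)(1+d/k)}$, we then have

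$$\frac{F(q)-\eta F_0(q)}{1-\eta}=\Phi\Big(\Big\{1-\frac{2\beta_{\hat\imath}}{V+1}\Big\}^{-1/2}\Big)+O(W^{-1/3}).$$

The two possible values of the leading term differ by at least $cW^{-1/4}$. Substitute $\hat F$ for $F$ and guess the nearer value. Outside the exceptional event, this guess is correct whenever $\Delta\le c'(1-\eta)W^{-1/4}$, for a small absolute constant $c'$.

The exceptional probabilities $1/n$ and $CW^{-1/3}$ are negligible compared with $(\log W)^{-4}$. Hence, with probability at least $c(\log W)^{-4}$, the law $P$ lies in the required class and $\Delta>c'(1-\eta)W^{-1/4}$. This proves (16).

*Choice of parameters.* Suppose that $\kappa=2$ and $1\le I<8\log n$. Take $M=1$ and $1-\eta=1/(8\log n)$. Then (16) gives

$$\mathcal R_n(I,2)\ge\mathcal R_n(1,2)\ge cn^{-1/4}(\log n)^{-6}.$$

This suffices, because $r_n(I,2)\le Cn^{-1/4}(\log n)^{1/2}$.

Suppose now that $I\ge8\log n$. Take

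$$\eta=\max\Big\{\frac1\kappa,\frac{2W_0^2}n\Big\},\qquad M=\Big\lfloor\min\Big\{\frac I{8\log n},\frac\varsigma{W_0}\Big\}\Big\rfloor .$$

For $n\ge C$, we have $\eta\le1/2$, $\varsigma\ge W_0$ and $M\ge1$. Moreover,

$$W_0\le W\le C\max\{1,\ \sqrt{n/\kappa}\,(\log n)/I\}\le C\,r_n(I,\kappa)^{-2}\log n .$$

The claim again follows from (16). $\square$

PROOF OF THEOREM 5.2. Sufficiency follows from the upper bound in Theorem 5.1.

For necessity, put $\eta=1/\kappa_n$. Pass to a subsequence along which $I_n\ge c_1\sqrt{\eta n}$ for some $c_1\in(0,1]$, and along which $\eta n$ is either bounded or tends to infinity. In the first case, put $J=1$, $h=0$ and $d=n$. In the second, put $J=h=\lfloor c_1\sqrt{\eta n}/2\rfloor$ and $d=\lfloor(1-\eta)n\rfloor$.

Let $U$ be uniform on $[0,1)$, and let $x$ be a sequence of independent fair bits. For $j\le J$, let the parameters $\theta_j$ be independent and uniform on $\mathbb F_2^{d+j}$. Write $\theta_j(x)\in\{0,1\}$ for the inner product, modulo two, of $\theta_j$ with the first $d+j$ bits of $x$. A genuine response is

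$$y=2^{-h}\Big(\sum_{j\le J}2^{-j}\theta_j(x)+2^{-J}v\Big),$$

with independent $v\sim U$. Then $p\le2^{h+J}$, and so $I(P)\le(h+J)\log2\le I_n$.

Let $N$ be the number of genuine observations. Consider the event that

* no spurious response is below $2^{-h}$;
* $j:=N+1-d$ lies in $\{1,\dots,J\}$;
* the first $N$ bits of the $N$ genuine covariates form an invertible matrix over $\mathbb F_2$.

The probability of the first two conditions stays bounded away from zero. In the first case, this is because $(1-\eta)^n\ge4^{-\eta n}$. In the second, it follows from the central limit theorem and $\eta n2^{-h}\to0$. Given these two conditions, the third has probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$.

The procedure treats responses below $2^{-h}$ as genuine. On the above event, their binary digits determine $\theta_1,\dots,\theta_{j-1}$ and leave two equally likely values for $\theta_j$. The procedure picks one of them, $\hat\theta_j$, and predicts

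$$\hat y(x)=2^{-h}\Big(\sum_{i<j}2^{-i}\theta_i(x)+2^{-j}\hat\theta_j(x)\Big).$$

If these steps cannot be carried out, it predicts zero.

For a genuine new response, the error lies in $(0,2^{-h-j}]$ with probability $1$ if $\hat\theta_j=\theta_j$, and with probability $1/2$ otherwise. The contribution of spurious responses is the same in both cases. Given the data, $F(2^{-h-j})-F(0)$ thus has two equally likely values that differ by $(1-\eta)/2\ge1/4$. Every estimator has $\Delta\ge1/16$ with conditional probability at least $1/2$, so the risk does not tend to zero. $\square$

PROOF OF PROPOSITION 5.3. With $U=N(0,1)$, we have $I(P)\le1/2$ and $\omega=1/n$, so (6) gives the upper bound.

For the lower bound, use Lemma D.1 with $W=n$ and the predictor $\hat y=\zeta_{\hat\imath}$. Its error is $N(0,V+1-2\beta_{\hat\imath})$, so the two possible values of $F(1)$ differ by at least $cn^{-1/4}$. The sample size is hard with probability at least $1/2$. Hence $\Delta\ge cn^{-1/4}$ with probability at least $c(\log n)^{-4}$. $\square$

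PROOF OF PROPOSITION 5.4. Let $x=(\xi,v)$ with $v=K\xi'\gamma+e$. Here $\xi\in\mathbb R^{n+1}$, $e$ and $y$ are independent and standard normal, $K$ is a constant, and $\gamma$ has a standard normal prior. Stack the training covariates as $\Xi$ and $\mathbf v=K\Xi\gamma+\mathbf e$. With $\Xi^+$ the Moore–Penrose inverse, take $\hat y(x)=v-\xi'\Xi^+\mathbf v$.

Let $G$ be the coordinate of $\gamma$ along a unit vector spanning the kernel of $\Xi$. It is standard normal and independent of the training sample. The prediction error is centered normal with variance $2+\|\Xi^+\mathbf e\|^2+K^2G^2$. Hence $F(K)\to\Phi(1/|G|)$ almost surely as $K\to\infty$.

This limit is at least $\Phi(2)$ if $|G|\le1/2$, and at most $\Phi(1)$ if $|G|\ge1$. Each of these events has probability above $0.31$, and $\Phi(2)-\Phi(1)>0.13$. So every estimator misses the limit by more than $0.06$ with probability above $0.31$. The claim follows by taking $K$ large. $\square$
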